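\documentclass[11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\UU}{\mathbb U}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\cI}{\mathcal I}
\newcommand{\cN}{\mathcal N}
\newcommand{\cE}{\mathcal E}
\newcommand{\cM}{\mathcal M}
\newcommand{\sA}{\mathsf A}
\newcommand{\sB}{\mathsf B}
\newcommand{\sC}{\mathsf C}
\newcommand{\sE}{\mathsf E}
\newcommand{\sK}{\mathsf K}
\newcommand{\sV}{\mathsf V}
\newcommand{\eps}{\varepsilon}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\cof}{cof}
\DeclareMathOperator*{\essinf}{ess\,inf}

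\title{\bf Global well-posedness of the undamped compressible Oldroyd-B model with large and discontinuous densities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For the compressible Oldroyd-B model without damping in $\R^n$, $n\ge2$, Zhai and Chen constructed global solutions from data that are small in critical $L^2$ Besov spaces. We show that only the momentum and the total stress have to be small. Moreover, the density and the stress may be merely bounded in one direction, which may vary from point to point. In the other directions, critical $L^p$ regularity suffices for any finite $p>n$. In particular the density may have large jumps across infinitely many interfaces. The solution is unique among all Lipschitz solutions and converges to a rest state in which the jumps survive. We assume that an effective shear modulus is positive, and prove that this is necessary. We also prove that a second rough direction cannot be allowed.
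\end{abstract}

\section{Introduction and the main results}

The Oldroyd-B model \cite{Old} describes a viscous solvent which carries an elastic stress produced by dissolved polymers. We study its compressible version without stress relaxation, normalized as in \cite{ZC}:
\begin{equation}\label{sys}
\left\{\begin{aligned}
&\partial_t\rho+\dv(\rho u)=0,\\
&\partial_t(\rho u)+\dv(\rho u\otimes u)-\Delta u-\nabla\dv u+\nabla P(\rho)=\dv\tau,\\
&\partial_t\tau+u\cdot\nabla\tau+g(\tau,\nabla u)=D(u),\qquad x\in\R^n,\ t>0,\\
&(\rho,\rho u,\tau)|_{t=0}=(\rho_0,m_0,\tau_0).
\end{aligned}\right.
\end{equation}
The unknowns are the density $\rho$, the velocity $u$ and the symmetric stress $\tau$. The pressure $P$ is smooth on $(0,\infty)$. With $D(u)$ and $\Omega(u)$ the symmetric and skew-symmetric parts of $\nabla u$,
\[
g(\tau,\nabla u)=\tau\Omega(u)-\Omega(u)\tau-b\big(D(u)\tau+\tau D(u)\big),\qquad b\in[-1,1].
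\]

With a damping term in the stress equation, global small solutions were obtained in \cite{GS,CM} for incompressible flows and in \cite{Zi} for compressible flows. See \cite{ZLLZ} for a model with a polymer density, and \cite{LLZ} for large divergence-free stresses in an incompressible model with dissipation. The undamped incompressible system was solved for small data by Zhu \cite{Zhu}, and in critical spaces in \cite{CH,Zhai}. Parallel results for compressible viscoelastic flows are in \cite{QZ,HW,PX,PXZ}. For \eqref{sys} with $P'(1)=1$, Zhai and Chen \cite[Theorem 1.1]{ZC} proved global well-posedness when
\begin{equation}\label{ZCsmall}
\|(\rho_0-1,\tau_0)\|_{\dot B^{n/2-1}_{2,1}\cap\dot B^{n/2}_{2,1}}+\|u_0\|_{\dot B^{n/2-1}_{2,1}}\ll1 .
\end{equation}
Thus the density and the stress are continuous and almost constant.

Much more is known for the compressible Navier--Stokes equations. Danchin's theorem \cite{D00} has been extended to high frequencies in $L^p$, and the range $p<2n$ was recently reached for $n\le4$ \cite{GSY,CG}. Discontinuous densities were treated by Hoff \cite{H95,H02}, and then in \cite{DFP,LZ,Zo}. In the global results the pressure damps the density, and the jumps across an interface decay exponentially \cite{H02,Zo}. For two-dimensional viscoelastic flows, Hu and Lin \cite{HL} and Hu \cite{Hu} constructed global weak solutions from small discontinuous data.

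In \eqref{sys} the density is not damped. Indeed, define the \emph{total stress}
\[
\sigma=\tau-(P(\rho)-P(1))\Id .
\]
Then every density, however large or rough, gives a rest state with $u=0$ and $\sigma=0$. We determine which of these states are stable, in a class that allows discontinuities. To our knowledge, no global existence and uniqueness theorem for \eqref{sys} with large or discontinuous densities was available.

Fix $p\in(n,\infty)$ and put $s=n/p$. We write $B^\gamma=\dot B^\gamma_{2,1}$ and $\|\cdot\|_q=\|\cdot\|_{L^q(\R^n)}$. Let $\chi$ be a smooth cut-off, equal to $1$ for $|\xi|\le\frac34$ and to $0$ for $|\xi|\ge\frac43$. Set
\[
f_{<\kappa}=\chi(D/\kappa)f,\qquad f_{>\kappa}=f-f_{<\kappa},\qquad f^\ell=f_{<1},\qquad f^h=f_{>1}.
\]
Fix also finitely many $C^1$ vector fields $Z_i$, bounded and with bounded gradients. We assume, as in \cite{Che,GSR,DFP}, that they span at least $n-1$ directions uniformly:
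\begin{equation}\label{nondeg}
\inf_{x\in\R^n}\max_N|N(x)|>0,
\end{equation}
where $N$ runs over the vector products of $n-1$ of the $Z_i$. Let $\phi^i_\eta$ be the flow of $Z_i$ and $T^i_\eta f=f\circ\phi^i_\eta$. We define the spaces $Y$, $X$, $\cM$ by
\begin{gather*}
\|f\|_Y=\|f^\ell\|_{B^{n/2-1}}+\|f^h\|_{L^2\cap L^p},\qquad
[f]=\sum_i\int_0^1\|T^i_\eta f-f\|_p\frac{d\eta}{\eta^{1+s}},\\
\|f\|_X=\|f\|_Y+\|f\|_\infty+[f],\qquad
\|m\|_{\cM}=\|m^\ell\|_{B^{n/2-1}}+\|m^h\|_{\dot B^{s-1}_{2,1}\cap\dot B^{s-1}_{p,1}} .
\end{gather*}
So $X$ asks for the critical regularity $B^{n/p}_{p,1}$ only along the $Z_i$.

\begin{definition}
(i) A bounded Borel function $\bar\rho$ is an \emph{admissible density} if $\inf\bar\rho>0$, $P'(\bar\rho)\ge0$, $\bar\rho-1\in X$, and
\begin{equation}\label{adm}
\lim_{|x|\to\infty}\bar\rho(x)=1,\qquad \lim_{\eta\to0}\,\sup_{i,x}|\bar\rho(\phi^i_\eta(x))-\bar\rho(x)|=0 .
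\end{equation}
(ii) A \emph{Lipschitz solution} on $[0,T)$ is a distributional solution of \eqref{sys} with $\rho>0$, attaining the data in $\mathcal D'$, such that for all $T'<T$
\[
\rho,\ \rho^{-1},\ \tau\in L^\infty((0,T')\times\R^n),\qquad u\in L^2(0,T';L^\infty),\qquad\nabla u\in L^1(0,T';L^\infty).
\]
\end{definition}

Our first theorem imposes no smallness on $\bar\rho-1$.

\begin{theorem}\label{main}
Let $n\ge2$ and $n<p<\infty$. Let $\bar\rho$ be an admissible density such that
\begin{equation}\label{shear}
\essinf\mu(\bar\rho)>0,\qquad\text{where }\ \mu(\rho)=1+2b\big(P(\rho)-P(1)\big).
\end{equation}
There are $c_0,C>0$, depending on $n,p,b,P,(Z_i)$ and $\bar\rho$, with the following property. If $\sigma_0=\tau_0-(P(\rho_0)-P(1))\Id$ and
\begin{equation}\label{small}
\|\rho_0-\bar\rho\|_X\le c_0,\qquad \cE_0:=\|m_0\|_{\cM}+\|\sigma_0\|_X\le c_0,
\end{equation}
then \eqref{sys} has a global Lipschitz solution. Any Lipschitz solution with the same data coincides with it. With $\Phi$ the flow of $u$,
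\begin{gather}
\int_0^\infty\|\nabla u\|_\infty\,dt+\sup_{t\ge0}\int_t^{t+1}\|u\|_\infty\,dt'\le C\cE_0,\label{est1}\\
\sup_{t\ge0}\big\|(\nabla\Phi-\Id,\ \rho\circ\Phi-\rho_0,\ \tau\circ\Phi-\tau_0)\big\|_X\le C\cE_0 .\label{est2}
\end{gather}
Moreover, there are a bi-Lipschitz map $\Phi_\infty$ and a rest state $(\rho_\infty,\tau_\infty)$, with $\nabla P(\rho_\infty)=\dv\tau_\infty$, such that $(\nabla\Phi,\rho\circ\Phi,\tau\circ\Phi)\to(\nabla\Phi_\infty,\rho_\infty\circ\Phi_\infty,\tau_\infty\circ\Phi_\infty)$ in $L^\infty$ as $t\to\infty$.
\end{theorem}

\begin{remark}
We have $B^{n/2-1}\cap B^{n/2}\hookrightarrow X$ and $B^{n/2-1}\hookrightarrow\cM$. Hence \eqref{ZCsmall} implies \eqref{small} with $\bar\rho=1$, and by uniqueness we recover the solution of \cite{ZC}. The choice $\bar\rho=\rho_0$ removes the smallness of the density. If the $Z_i$ are the $n$ coordinate fields, we get a critical $L^p$ theorem for every finite $p>n$, in which the high frequencies are also measured in $L^2$, but only at the lower regularities $0$ and $s-1$. Values $p>2n$ do not conflict with ill-posedness results such as \cite{CMZ}, because we prescribe the momentum and not the velocity.
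\end{remark}

\begin{remark}
Let $P'\ge0$. For a smooth bounded domain $\mathcal O$ and any $c>-1$, the density $1+c1_{\mathcal O}$ is admissible: take the $Z_i$ tangent to $\partial\mathcal O$. So is every bounded Borel function of $|x|$ with positive infimum which equals $1$ near $0$ and near infinity. Any velocity that is small in $L^1\cap L^\infty$ gives a small momentum. By \eqref{est2}, a density jump larger than $2C\cE_0$ persists for all time. Condition \eqref{shear} holds automatically if $b=0$, or if $b\ge0$ and $P=\rho^\gamma/\gamma$ with $\gamma\ge2$.
\end{remark}

The second theorem shows that neither \eqref{shear} nor the number $n-1$ in \eqref{nondeg} can be improved.

\begin{theorem}\label{sharp}
{\rm(i)} Let $\bar\rho$ be admissible. Suppose that, for some $c_0,C>0$, all data with $\rho_0=\bar\rho$, $m_0=0$, $\sigma_0\in C_c^\infty$ and $\cE_0\le c_0$ have a global Lipschitz solution satisfying \eqref{est1}. Then \eqref{shear} holds.

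{\rm(ii)} Suppose that $\sigma_0=c\,1_{\{x_1>0,\,x_2>0\}}\Id$ near the origin, with $c\ne0$. Then \eqref{sys} has no Lipschitz solution on any interval $[0,T)$.
\end{theorem}

\begin{remark}
The data in (ii) can be arbitrarily small and smooth in $x_3,\dots,x_n$. For example, let $P'(1)>0$, $\rho_0=1+\eps1_{\mathcal O}$, $m_0=0$ and $\tau_0=0$, with $\eps>0$ small. There is a global Lipschitz solution if $\mathcal O$ is a ball, and not even a local one if $\mathcal O$ is a cube. Part (ii) does not exclude weaker solutions. We do not treat vacuum, rest states with large $\sigma$, or decay rates.
\end{remark}

Section \ref{s2} explains the method and Section \ref{s3} collects the tools. Theorems \ref{main} and \ref{sharp} are proved in Sections \ref{s4} and \ref{s5}.

\section{Idea of the proofs}\label{s2}

We use the conventions $(\nabla u)_{ij}=\partial_ju_i$ and $(\dv S)_i=\sum_j\partial_jS_{ij}$. For a matrix $W$, set
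\[
\sV W=W+(\tr W)\Id,\qquad \sE(\rho)W=\tfrac12\mu(\rho)(W+W^T)+\rho P'(\rho)(\tr W)\Id .
\]
Since $g(\Id,\nabla u)=-2bD(u)$, the system \eqref{sys} gives
\begin{equation}\label{sig}
\left\{\begin{aligned}
&\partial_t(\rho u)+\dv(\rho u\otimes u)=\dv(\sV\nabla u+\sigma),\\
&\partial_t\sigma+u\cdot\nabla\sigma+g(\sigma,\nabla u)=\sE(\rho)\nabla u .
\end{aligned}\right.
\end{equation}
The observation that $\dv\sigma$ is dissipated, although $\rho$ and $\tau$ are not, is due to Zhai and Chen \cite{ZC}. We work in Lagrangian coordinates, as in \cite{D14,DFP}. The linearization at a rest state with $\sigma=0$ is the strongly damped elastic system
\[
\bar\rho\,u_{tt}=\dv\big(\sV\nabla u_t+\sE(\bar\rho)\nabla u\big).
\]
Its coefficients are large and discontinuous, and they do not decay in time. We need $\nabla u\in L^1(\R_+;L^\infty)$, and there are three obstacles.

First, $L^\infty$ is not stable under singular integrals. We use Chemin's tangential regularity \cite{Che}, which was brought to compressible flows in \cite{DFP}. As in the theory of laminates \cite{CKV,DK}, we estimate the tangential derivatives of $u$ and the normal component of the stress.

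Second, maximal $L^1$ regularity fails in the presence of jumps. For the heat equation on $\R$, the force $\partial_x(\delta_{t=0}1_{x>0})$ produces $\|u_x\|_\infty\sim1/t$. We compensate by propagating $s/2$ time derivatives in $L^1_t(L^p)$, which is the same scaling.

Third, the estimates must be global in time. We localize in the \emph{time} frequency and freeze it, as in the classical proof of Wiener's lemma. Away from the frequency zero we then use resolvent estimates. Near zero, long waves see almost constant coefficients, while short waves obey the static elastic system.

Theorem \ref{sharp} follows by testing the momentum equation at small scales. Part (ii) rests on the logarithmic growth of Riesz transforms, which is also the source of the ill-posedness results of \cite{EM}.

\section{Preliminaries}\label{s3}

We refer to \cite{BCD} for the dyadic blocks $\dot\Delta_k$, Bernstein's inequalities, and the product and composition laws in Besov spaces. We put $\Lambda=\sqrt{-\Delta}$, $\theta=s/2$, and
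\[
X_+=X+B^{n/2},\qquad Y_+=Y+B^{n/2}.
\]

\subsection{Product laws}
The functions with $\|f\|_p+[f]<\infty$ form the intersection of the real interpolation spaces $(L^p,\mathrm{Dom}(Z_i\cdot\nabla))_{s,1}$, see \cite[Section 6.7]{BL}. Since $Z_i\cdot\nabla$ maps $L^p$ to $W^{-1,p}$,
\begin{equation}\label{tang}
[f]\lesssim\|f\|_{B^s_{p,1}},\qquad\|Z_i\cdot\nabla f\|_{B^{s-1}_{p,1}}\lesssim\|f\|_p+[f].
\end{equation}
Bernstein's inequalities give $B^{n/2-1}\cap B^{n/2}\hookrightarrow X\hookrightarrow Y\hookrightarrow L^p$ and $L^q\cap L^p\hookrightarrow Y$ for $1\le q<2$. Taking $q=2p/(p+2)$, we get
\begin{equation}\label{basic}
\|fg\|_Y\lesssim\|f\|_{L^2\cap L^\infty}\|g\|_p .
\end{equation}
Also $\|f\|_{X_+}\approx\|f^\ell\|_{B^{n/2}}+\|f^h\|_X$, and likewise for $Y_+$. In particular $X=Y\cap X_+$.

\begin{lemma}\label{prod}
{\rm(i)} We have $\|fg\|_Y\lesssim\|f\|_Y\|g\|_{X_+}$, $\|fg\|_Y\lesssim\|f\|_X\|g\|_{Y_+}$ and $\|fg\|_X\lesssim\|f\|_X\|g\|_{X_+}$.

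{\rm(ii)} For fixed $a\in X$, every $\eps>0$, and $\kappa\to0$,
\begin{equation}\label{comp}
\|af\|_Y\le\eps\|f\|_Y+C_\eps\|f\|_p,\qquad\|(af)_{<\kappa}\|_{B^{n/2-1}}\le o_\kappa(1)\|f\|_{Y_+}.
\end{equation}

{\rm(iii)} If $\Theta$ is smooth and $\Theta(0)=0$, then $\|\Theta(f)\|_X\le C(\|f\|_X)\|f\|_X$. Here $f$ may be vector valued.
\end{lemma}

\begin{proof}
(i) Let $f\in Y$ and $g\in B^{n/2}$. Then $f^\ell g\in B^{n/2-1}\cap B^{n/2}$. The product $f^hg_{<1/8}$ lies in $L^2\cap L^p$ and has spectrum away from $0$. The product $f^hg_{>1/8}$ is covered by \eqref{basic}. So $Y\cdot B^{n/2}\subset Y$. For $g\in X_+$ we apply this to $g^\ell$, and \eqref{basic} to $g^h$. The first two bounds follow. For the third, use $[fg^h]\le[f]\|g^h\|_\infty+\|f\|_\infty[g^h]$ and $\|T^i_\eta g^\ell-g^\ell\|_\infty\lesssim\eta\|g\|_{X_+}$.

(ii) We have $\|a_{<\kappa_0}\|_X\to0$ as $\kappa_0\to0$, and $a_{>\kappa_0}\in L^2\cap L^\infty$. By (i) and \eqref{basic}, this gives the first bound. For the second, let $\kappa<\kappa_0/4$. Then $a_{>\kappa_0}f_{<\kappa_0/4}$ does not contribute. The product $a_{>\kappa_0}f_{>\kappa_0/4}$ lies in $L^{2p/(p+2)}$ and contributes at most $C_{\kappa_0}\kappa^s\|f\|_{Y_+}$.

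(iii) Only the $Y$ norm needs an argument. Write $\Theta(f)=\Theta(f^\ell)+\Theta'(f^\ell)f^h+O(|f^h|^2)$. The first term is in $B^{n/2-1}\cap B^{n/2}$, the second is in $Y$ by (i), and the third is in $L^1\cap L^\infty$.
\end{proof}

\subsection{Regularity in time}
Functions of time are defined on $\R$. They are called \emph{causal} if they vanish for $t<0$, and we put $\cI f(t)=\int_0^tf$. Let $\Pi_j$ be the dyadic blocks in $t$ and $\Pi_{<j}=\chi(2^{-j}D_t)$. For a Banach space $E$ and $0<\alpha<1$, set
\begin{equation}\label{time}
|f|_{\alpha,E}=\int_0^1\|f(\cdot+\eta)-f\|_{L^1(E)}\frac{d\eta}{\eta^{1+\alpha}}
\approx\|\partial_t\Pi_{<0}f\|_{L^1(E)}+\sum_{j\ge0}2^{j\alpha}\|\Pi_jf\|_{L^1(E)} .
\end{equation}
The equivalence is the usual characterization of $B^\alpha_{1,1}$ by differences. If $f$ is causal and $|f|_{\alpha,E}<\infty$, then $\Pi_{<j}f\to0$ as $t\to-\infty$, so $\|\Pi_{<0}f\|_{L^\infty(E)}\lesssim|f|_{\alpha,E}$. Since $\int_t^{t+\eta}\|\Pi_jf\|_E\lesssim\min(1,2^j\eta)\|\Pi_jf\|_{L^1(E)}$, we obtain
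\begin{equation}\label{hardy}
\int_0^1\sup_t\int_t^{t+\eta}\|f\|_E\,dt'\,\frac{d\eta}{\eta^{1+\alpha}}\lesssim|f|_{\alpha,E}.
\end{equation}

\subsection{The Lagrangian system}
Consider a Lipschitz solution and its bi-Lipschitz flow $\Phi$. Put
\[
U=u\circ\Phi,\qquad W=\nabla U,\qquad F=\nabla\Phi=\Id+\cI W,\qquad S=(\sigma\circ\Phi)\cof F .
\]
The equations for $\rho$ and $\tau$ are solved along trajectories, so $\rho\circ\Phi=\rho_0/\det F$. Then \eqref{sig} becomes
\begin{equation}\label{lag}
\rho_0U=m_0+\dv\cI(\sV_FW+S),\qquad S=\sigma_0+\cI\big(\sA(\rho_0,F,S)W\big).
\end{equation}
Here, with $L=WF^{-1}$ and $\Sigma=S(\cof F)^{-1}$,
\[
\sV_FW=(\sV L)\cof F,\qquad
\sA(\rho,F,S)W=\Big(\sE\big(\tfrac{\rho}{\det F}\big)L-g(\Sigma,L)+\Sigma\big((\tr L)\Id-L^T\big)\Big)\cof F .
\]
The tensor $\sV_F$ is symmetric and positive definite, $\sV_{\Id}=\sV$, and $\sA(\rho,\Id,0)=\sE(\rho)$.

To justify the change of variables in the momentum equation, use compactly supported test functions $\psi$ with $\nabla\psi\in L^\infty$ and $\partial_t\psi\in L^2(L^\infty)$. They are allowed by mollification, and their class is stable under composition with $\Phi^{\pm1}$. The initial momenta agree because, for $\psi\in C_c^\infty(\R^n)$, we have $\int\rho_0U\cdot(\psi\circ\Phi-\psi)=O(\sqrt t\,\|u(t)\|_\infty)$, which tends to $0$ along a sequence $t\to0$. Conversely, a solution of \eqref{lag} with $U\in L^2_{loc}(L^\infty)$, $W\in L^1_{loc}(L^\infty)$, $S$ bounded and $|F-\Id|\le\frac12$ defines a Lipschitz solution.

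\section{The proof of Theorem \ref{main}}\label{s4}

For $\lambda\in[0,1]$, put
\[
a=\lambda(\bar\rho-1),\quad\varrho=1+a,\quad\sC_1=\sE(1),\quad\sK=\lambda(\sE(\bar\rho)-\sC_1),\quad\sC=\sC_1+\sK .
\]
Then $a,\sK\in X$. All constants below are uniform in $\lambda$. We study the linear problem
\begin{equation}\label{lin}
\partial_t(\varrho u-w)=\dv\big(\sV\nabla u+G+\cI(\sC\nabla u+H)\big)\qquad\text{in }\R\times\R^n,
\end{equation}
where $u,w,G,H$ are causal. The Banach space $\UU$ of causal functions and the norm of the data are given by
\begin{align*}
\|u\|_{\UU}&=\|\nabla u\|_{L^1(X_+)}+\|\cI\nabla u\|_{L^\infty(X)}+|\nabla u|_{\theta,Y}+|u|_{\theta+\frac12,Y_+},\\
\cN=\cN(w,G,H)&=|w|_{\theta+\frac12,Y}+|G|_{\theta,Y}+\|(G,H)\|_{L^1(X)} .
\end{align*}

\begin{proposition}\label{linear}
If $\cN<\infty$, then \eqref{lin} has a unique solution $u\in\UU$, and $\|u\|_{\UU}\le C\cN$.
\end{proposition}

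This is proved in Subsections \ref{ss1}--\ref{ss4}.

\subsection{Elliptic estimates}\label{ss1}
Let $0<\delta\le1$. In this subsection $\sB$ is one of the following tensors: the identity, $\sV$, $\sC$, or
\[
\sB_\omega=\sV+(i\omega)^{-1}\sC,\qquad\omega\in\R,\ |\omega|\ge\delta .
\]
Constants depend on $\delta$ only in the last case. By \eqref{shear}, $P'(\bar\rho)\ge0$ and the symmetry of $\sC$,
\begin{equation}\label{ell}
\operatorname{Re}\,\sB W:\overline W\ge c|W+W^T|^2 .
\end{equation}
Denote by $\langle f\rangle_{q,r}$ the $L^q$ mean of $f$ over the ball $B(x_0,r)$.

\begin{lemma}\label{local}
Let $K\ge1$, $0<r\le K$ and $|c(x)|\le Kr^{-2}$. If $u\in W^{1,p}(B(x_0,2r))$ solves $cu-\dv(\sB\nabla u)=f+\dv G$, then, uniformly in $x_0$ and $r$,
\[
\langle\nabla u\rangle_{p,r}+r^{-1}\langle u\rangle_{p,r}\le C_K\big(r^{-1}\langle u\rangle_{2,2r}+\langle G\rangle_{p,2r}+r\langle f\rangle_{p,2r}\big).
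\]
\end{lemma}

\begin{proof}
We use the following case of a theorem of Dong and Kim \cite[Theorem 2.5]{DK}. Let $\sB$ and $\sB'$ be bounded real tensors on $\R^n$ satisfying the Legendre condition $\sB W:W\ge c'|W|^2$, with $\sB'$ a measurable function of one coordinate. Let $\|\sB-\sB'\|_\infty\le\gamma$, where $\gamma>0$ depends only on $p$, the dimensions and the ellipticity bounds. Then, for bounded $c$ and all large $k$, solutions $u\in W^{1,p}$ of $(k^2+c)u-\dv(\sB\nabla u)=f+\dv G$ satisfy
\[
k\|u\|_p+\|\nabla u\|_p\lesssim k^{-1}\|f\|_p+\|G\|_p .
\]
The usual cut-off and iteration argument, followed by scaling, turns this into the stated interior estimate for such tensors. Complex systems are treated by separating real and imaginary parts.

It remains to reduce to this case. Adding a small multiple of $W\mapsto(\tr W)\Id-W^T$ to $\sB$ does not change the equation, and upgrades \eqref{ell} to the Legendre condition. Outside a large ball, $\sB$ is $\gamma$-close to a constant by \eqref{adm}. Near any other point $x_1$, choose $n-1$ independent fields, say $Z_1,\dots,Z_{n-1}$, and a unit vector $\nu$ normal to them at $x_1$. In the $C^1$ chart
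\[
y\mapsto\phi^1_{y_1}\circ\dots\circ\phi^{n-1}_{y_{n-1}}(x_1+y_n\nu),
\]
the transformed tensor is $\gamma$-close to a function of $y_n$ near $y=0$, again by \eqref{adm}. Finitely many such charts suffice. We conclude by covering $B(x_0,r)$ with a bounded number of smaller balls.
\end{proof}

\begin{lemma}\label{stri}
Let $W=\nabla u\in L^p\cap L^\infty$ and $\dv(\sB W+G)=f$. Then
\[
\|W\|_\infty+[W]\lesssim\mathcal R:=\|W\|_p+\|G\|_X+\|f\|_{B^{s-1}_{p,1}} .
\]
If $\sB$ is constant, the assumption $W\in L^\infty$ is not needed.
\end{lemma}

\begin{proof}
We only use $\|G\|_p+\|G\|_\infty+[G]$. Writing $f=f_0+\dv f_1$ with $f_0,f_1\in B^s_{p,1}$, we may therefore assume $\|f\|_p\lesssim\mathcal R$. Put $\Sigma=\sB W+G$.

\emph{Tangential regularity.} Let $T=T^i_\eta$, $\phi=\phi^i_\eta$ and $v=Tu-u$. Then $\|v\|_p\lesssim\eta\|W\|_p$ and $\nabla\phi=\Id+O(\eta)$. The Piola identity gives $\dv(T\Sigma\,\cof\nabla\phi)=(\det\nabla\phi)Tf$. Subtracting $\dv\Sigma=f$, we find
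\[
\dv\Big(\sB\nabla v+(T\sB-\sB)TW+TG-G+O\big(\eta|TW|+\eta|TG|\big)\Big)=(\det\nabla\phi)Tf-f .
\]
By duality, the right side has $W^{-1,p}$ norm $O(\eta\|f\|_p)$. We apply Lemma \ref{local} with $r=1$ and take the $L^p$ norm in $x_0$. This gives
\[
\|TW-W\|_p\lesssim\|(T\sB-\sB)TW\|_p+\|TG-G\|_p+\eta\mathcal R .
\]
Now integrate against $\eta^{-1-s}d\eta$. In the first term on the right we use $[\sB]<\infty$ for small $\eta$, and $\sB\in L^\infty$ otherwise. For every $\eps>0$ we obtain
\begin{equation}\label{WS}
[W]+[\Sigma]\le\eps\|W\|_\infty+C_\eps\mathcal R .
\end{equation}
The term $\eps\|W\|_\infty$ is absent if $\sB$ is constant.

\emph{Boundedness.} Let $N$ be as in \eqref{nondeg}. Since $W$ is a gradient,
\begin{align*}
\partial_j(WZ_i)&=(Z_i\cdot\nabla)We_j+W\partial_jZ_i,\\
\partial_j(\Sigma N)&=N_jf+\sum_k(N_k\partial_j-N_j\partial_k)\Sigma e_k+\Sigma\,\partial_jN .
\end{align*}
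By Cramer's rule, $N_ke_j-N_je_k$ is a combination of the $n-1$ fields defining $N$, with bounded Lipschitz coefficients. Such functions are multipliers of $B^{s-1}_{p,1}$. So \eqref{tang} shows that $WZ_i$ and $\Sigma N$ lie in $B^s_{p,1}\hookrightarrow L^\infty$, with norms $\lesssim[W]+[\Sigma]+\mathcal R$.

At a given point choose $N$ with $|N|\ge c$, and write $W=\zeta\otimes N+W'$ with $W'N=0$. Then $|W'|\lesssim\sum_i|WZ_i|$, and \eqref{ell} gives $|\zeta|\lesssim|\sB(\zeta\otimes N)N|$. Hence
\[
|W|\lesssim\sum_i|WZ_i|+\sum_N|\Sigma N|+|G| .
\]
Together with \eqref{WS} for small $\eps$, this proves the lemma.
\end{proof}

Let $\Gamma$ be the Fourier multiplier of order zero such that $\Gamma G$ is a gradient and $\dv(\sC_1\Gamma G+G)=0$. It is bounded on $Y$ by Mikhlin's theorem, hence on $X$ by Lemma \ref{stri}. The same holds with $\sV$ or the identity in place of $\sC_1$. Taking linear combinations, we see that $\nabla\mathcal P\Delta^{-1}\dv$ and $\nabla\mathcal Q\Delta^{-1}\dv$ are bounded on $X$. Here $\mathcal P$ and $\mathcal Q$ are the projectors on solenoidal and potential fields.

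\begin{lemma}\label{res}
{\rm(i)} If $|\omega|\ge\delta$, $u,\nabla u\in Y$ and $i\omega\varrho u-\dv(\sB_\omega\nabla u)=f+\dv G$, then
\[
|\omega|^{1/2}\|u\|_Y+\|\nabla u\|_Y\le C_\delta\big(|\omega|^{-1/2}\|f\|_Y+\|G\|_Y\big).
\]
{\rm(ii)} If $W=\nabla u\in X_+$ and $\dv(\sC W+G)=0$, then $\|W\|_{X_+}\le C\|G\|_{X_+}$.
\end{lemma}

\begin{proof}
(i) Put $r=|\omega|^{-1/2}$ and $\varpi=e^{-\beta|x-x_0|/r}$, and test the equation with $\varpi\bar u$. The real part of $\int\varpi(i\omega\varrho|u|^2+\sB_\omega\nabla u:\nabla\bar u)$ controls $\int\varpi|\nabla u|^2$. The imaginary part then controls $r^{-2}\int\varpi|u|^2$. The terms containing $\nabla\varpi$ are absorbed if $\beta=\beta(\delta)$ is small. Thus
\[
\int\varpi\big(r^{-2}|u|^2+|\nabla u|^2\big)\le C_\delta\int\varpi\big(|G|+r|f|\big)^2 .
\]
Insert this into Lemma \ref{local} with $c=i\omega\varrho$, take the $L^p$ norm in $x_0$, and use Young's inequality in $L^{p/2}$. This proves (i) with $L^p$ in place of $Y$. The same energy estimate without the weight proves it in $L^2$.

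For $\lambda=0$ the system commutes with the dyadic blocks, so (i) holds in $Y$. For general $\lambda$, move $i\omega au$ and $\dv((i\omega)^{-1}\sK\nabla u)$ to the right side. We conclude by the first bound in \eqref{comp} and the $L^p$ estimate.

(ii) We have $W=\Gamma(G+\sK W)$, since the difference has spectrum $\{0\}$ and lies in $L^p+C_0$. Therefore $W-\Gamma G^\ell=\Gamma(G^h+\sK W)\in X$. This function solves the system with $G$ replaced by $G^h+\sK\Gamma G^\ell\in X$. So we may assume $W,G\in X$ and prove the estimate in $X$.

Write $\sK=\sK'+\sK''$ with $\sK'=1_{|x|>R}\sK$. For $R$ large, $1-\Gamma\sK'$ is invertible on $L^2$ and on $L^p$ by a Neumann series. Then $W=W_1+W_2$, where
\[
W_1=(1-\Gamma\sK')^{-1}\Gamma G,\qquad W_2=(1-\Gamma\sK')^{-1}\Gamma\sK''W\in L^2\cap L^p .
\]
Both are gradients, and $\dv(\sC W_2+\sK''W_1)=0$. By \eqref{ell} and Korn's inequality, $\|W_2\|_2\lesssim\|W_1\|_p\lesssim\|G\|_p$. Lemma \ref{local} and Poincar\'e's inequality now give $\|W\|_{L^p(B(0,R))}\lesssim\|G\|_p$. The formula for $W_2$ yields $\|W\|_p\lesssim\|G\|_p$. Finally, $W=\Gamma(G+\sK W)$ and \eqref{comp} give $\|W\|_Y\lesssim\|G\|_Y$, and Lemma \ref{stri} completes the proof.
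\end{proof}

\subsection{Estimates at low time frequencies}\label{ss2}
We start with constant coefficients. Suppose that $v$ and $S$ have spatial spectrum in $|\xi|\le2$, vanish as $t\to-\infty$, and solve
\begin{equation}\label{cc}
v_t-\dv(\sV\nabla v+S)=f,\qquad S_t-\sC_1\nabla v=H' .
\end{equation}
We claim that
\begin{equation}\label{cclow}
\|(\nabla v,v_t)\|_{L^1(B^{n/2})}+\Big\|\int_{-\infty}^t\nabla v\Big\|_{L^\infty(B^{n/2-1})}\lesssim\|(f,H')\|_{L^1(B^{n/2-1})} .
\end{equation}
This is the low-frequency mechanism of \cite{D00,ZC}. Put $d=\Lambda^{-1}\dv S$. Without sources, the solenoidal and potential parts of $(v,d)$ solve
\[
\hat v_t=-\alpha|\xi|^2\hat v+|\xi|\hat d,\qquad\hat d_t=-\beta|\xi|\hat v,
\]
with $(\alpha,\beta)=(1,\frac12)$ and $(\alpha,\beta)=(2,1+P'(1))$, respectively. The functional $\beta|\hat v|^2+|\hat d|^2-\eps|\xi|\operatorname{Re}(\hat v\cdot\overline{\hat d})$ shows that the propagator is $O(e^{-c|\xi|^2t})$. Duhamel's formula bounds $(v,d)$ in $L^\infty(B^{n/2-1})\cap L^1(B^{n/2+1})$. The first equation then gives the bound on $v_t$. The identity $\int_{-\infty}^t\nabla v=\Gamma(\int_{-\infty}^tH'-S)$ gives the last bound, since $\Gamma S$ is an order zero multiplier applied to $d$.

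Now let $u\in\UU$ solve \eqref{lin}, and put $W=\nabla u$. Let $\delta=2^{j_0}\le1$, to be chosen. Set $v=\Pi_{<j_0}u$, $V=\nabla v$, $(\wt w,\wt G,\wt H)=\Pi_{<j_0}(w,G,H)$, and
\[
M=\|V\|_{L^1(X_+)}+\|v_t\|_{L^1(Y_+)}<\infty .
\]
Then \eqref{cc} holds with $f=\wt w_t-av_t+\dv\wt G$ and $H'=\wt H+\sK V$. We truncate at spatial frequency $\kappa\le1$, and use \eqref{cclow} and the second bound in \eqref{comp}. This gives
\begin{equation}\label{low1}
\|(V,v_t)_{<\kappa}\|_{L^1(B^{n/2})}+\|(\sC V)_{<\kappa}\|_{L^1(B^{n/2})}\le C\cN+o_\kappa(1)M,
\end{equation}
uniformly in $\delta$.

A multiplier of order $-1$ restricted to $|\xi|\gtrsim\kappa$ maps $Y_+$ into $H^1\cap W^{1,p}$, hence into $X$, with norm $C_\kappa$. Each time derivative of $v$ gains a factor $\delta$ in $L^1_t$. Since $v_t=\Delta^{-1}\dv V_t$, we obtain
\begin{equation}\label{low2}
\|(v_t)_{>\kappa}\|_{L^1(Y_+)}\le C_\kappa\delta M .
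\end{equation}
Differentiating \eqref{lin} in time, we see that $\dv(\sC V+G')=0$, where
\[
G'=-(\sC V)_{<\kappa}+(\sV V_t+\wt G_t+\wt H)_{>\kappa}-\nabla\Delta^{-1}(\varrho v_{tt}-\wt w_{tt})_{>\kappa}.
\]
By \eqref{low1} and the same two observations, $\|G'\|_{L^1(X_+)}\le C_\kappa\cN+(o_\kappa(1)+C_\kappa\delta)M$. Lemma \ref{res}(ii), \eqref{low1} and \eqref{low2} therefore give
\[
M\le C_\kappa\cN+\big(o_\kappa(1)+C_\kappa\delta\big)M .
\]
We fix $\kappa$ and then $\delta$ so small that $M\lesssim\cN$.

Since $V_t=\nabla v_t$, we have $\|V_t\|_{L^1(Y)}\lesssim M$. Applying \eqref{cclow} to $v^\ell$, and using $\|V^h\|_{L^1(X)}\lesssim M$, we conclude that
\begin{equation}\label{low}
\|V\|_{L^1(X_+)}+\|v_t\|_{L^1(Y_+)}+\|V_t\|_{L^1(Y)}+\Big\|\int_{-\infty}^tV\Big\|_{L^\infty(X)}\lesssim\cN .
\end{equation}

\subsection{Estimates at the other time frequencies}\label{ss3}
From now on $\delta$ is fixed. For $j\ge j_0$, put
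\[
d_j=2^{j\theta}\big(2^{j/2}\|\Pi_jw\|_{L^1(Y)}+\|\Pi_jG\|_{L^1(Y)}+2^{-j}\|H\|_{L^1(Y)}\big),\qquad\text{so that }\sum_{j\ge j_0}d_j\lesssim\cN .
\]
Let $\eps>0$ be small. With a smooth partition of unity, split $\Pi_j$ into $O(1/\eps)$ multipliers $\Pi$. Each is supported in an interval of length $\eps|\omega|$ around some $\omega$ with $|\omega|\approx2^j$. The function $y=\Pi u$ solves
\begin{equation}\label{frozen}
\begin{gathered}
i\omega\varrho y-\dv(\sB_\omega\nabla y)=\Pi w_t-\varrho(\partial_t-i\omega)y+\dv G',\\
G'=\Pi(G+\partial_t^{-1}H)+\sC\big(\partial_t^{-1}-(i\omega)^{-1}\big)\nabla y .
\end{gathered}
\end{equation}
We know that $y\in L^1(Y_+)$ and $\nabla y\in L^1(Y\cap X_+)=L^1(X)$. The equation $y_t=\Pi w_t-ay_t+\dv(\cdots)$ and Lemma \ref{prod} show that in fact $y\in L^1(Y)$.

On functions with this time spectrum, the operators $\partial_t-i\omega$ and $\partial_t^{-1}-(i\omega)^{-1}$ have norms $O(\eps|\omega|)$ and $O(\eps/|\omega|)$ in $L^1(E)$, for any Banach space $E$. We apply Lemma \ref{res}(i) at each time, integrate, and absorb these two terms by fixing $\eps$ small. Summing over the pieces, we get
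\begin{equation}\label{high1}
2^{j\theta}\big(2^{j/2}\|\Pi_ju\|_{L^1(Y)}+\|\Pi_jW\|_{L^1(Y)}\big)\lesssim d_j .
\end{equation}
In the same way, Lemma \ref{stri} applied to \eqref{frozen} gives
\begin{equation}\label{mid}
\|\Pi_jW\|_{L^1(X)}\le C_j\cN .
\end{equation}

The bounds \eqref{mid} are not summable, so we treat the high frequencies together. Let
\[
f_j=\Pi_j\partial_t(\varrho u-w)=\dv\Pi_j\big(\sV W+G+\partial_t^{-1}(\sC W+H)\big),\qquad j\ge0 .
\]
By \eqref{high1}, the two expressions give $\|f_j\|_{L^1(L^p)}\lesssim2^{j(\frac12-\theta)}d_j$ and $\|f_j\|_{L^1(W^{-1,p})}\lesssim2^{-j\theta}d_j$. Since $\theta=s/2$, interpolation yields
\[
\|f_j\|_{L^1(B^{s-1}_{p,1})}\lesssim\|f_j\|_{L^1(W^{-1,p})}^{1-s}\|f_j\|^s_{L^1(L^p)}\lesssim d_j .
\]
For $j_1\ge0$, let $(W^\sharp,G^\sharp,H^\sharp)=(1-\Pi_{<j_1})(W,G,H)$. Then $W^\sharp\in L^1(X)$ and
\[
\dv\big(\sV W^\sharp+G^\sharp+\partial_t^{-1}(\sC W^\sharp+H^\sharp)\big)=\sum_{j\ge j_1}f_j .
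\]
Lemma \ref{stri} with $\sB=\sV$ and \eqref{high1} give $\|W^\sharp\|_{L^1(X)}\le C\cN+C2^{-j_1}\|W^\sharp\|_{L^1(X)}$. We fix $j_1$ large and use \eqref{mid} for $j_0\le j<j_1$. This proves $\|W-V\|_{L^1(X)}\lesssim\cN$. Together with \eqref{low}, \eqref{high1} and \eqref{time}, we obtain the a priori estimate
\begin{equation}\label{apriori}
\|u\|_{\UU}\le C\cN .
\end{equation}

\subsection{Solving the linear problem}\label{ss4}
Let first $\lambda=0$. Mollifications in time by causal kernels converge in the norm $\cN$. By \eqref{apriori}, we may thus assume that $w_t$ and all its time derivatives are in $L^1(Y)$, and that $G,H$ and all their time derivatives are in $L^1(X)$. For the data $(w,G,H)^\ell$, Duhamel's formula and \eqref{cclow} give a solution in $\UU$.

For the data $(w,G,H)^h$, we use the Laplace transform in time. On solenoidal and on potential fields, we must invert
\[
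q(z,\xi)=z^2+(\alpha z+\beta)|\xi|^2
\]
and apply the inverse to $(w_{tt}+\dv(G_t+H))^h$. For $|\xi|\ge\frac34$, both roots $z$ have real part at most $-2c$ for some $c\in(0,1)$, and one has real part at most $-\alpha|\xi|^2/2$. So for $\operatorname{Re}z\ge-c$, the symbol $(1-\chi)|\xi|^2/q$ is a Mikhlin multiplier, holomorphic in $z$ and with bounds polynomial in $z$. Moreover,
\[
\frac{|\xi|^2}{q}=\frac1{\alpha z+\beta}\Big(1-\frac{z^2}{q}\Big).
\]
Recall that $\nabla\mathcal P\Delta^{-1}\dv$ and $\nabla\mathcal Q\Delta^{-1}\dv$ are bounded on $X$. It follows that the map $(f,G)\mapsto(u,\nabla u)$, with $u=q^{-1}(f+\dv G)^h$, is holomorphic and polynomially bounded as an operator on $Y\times X$. After division by a power of $1+z$, it is the Laplace transform of a causal, exponentially decaying kernel. We obtain a causal solution with $(u,\nabla u)\in W^{1,1}(\R;Y\times X)$, so $u\in\UU$.

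Replacing $\lambda$ by $\lambda+\eps$ amounts to adding $-\eps(\bar\rho-1)u$ to $w$ and $\eps(\sE(\bar\rho)-\sC_1)\nabla u$ to $H$. By Lemma \ref{prod}, these data have norm $O(\eps\|u\|_{\UU})$. Since \eqref{apriori} is uniform in $\lambda$, the method of continuity gives solvability on all of $[0,1]$. Proposition \ref{linear} is proved.

\subsection{Completing the proof of Theorem \ref{main}}
We now take $\lambda=1$, so that $\varrho=\bar\rho$ and $\sC=\sE(\bar\rho)$. Denote the solution of \eqref{lin} by $\mathcal S(w,G,H)$.

\emph{The initial data.} Set
\[
w_0=1_{t>0}(m_0^\ell+e^{t\Delta}m_0^h),\qquad G_0=1_{t>0}(e^{-t}\sigma_0-\nabla e^{t\Delta}m_0^h),\qquad H_0=1_{t>0}e^{-t}\sigma_0 .
\]
Then $\partial_tw_0+\dv(G_0+\cI H_0)=\delta_{t=0}m_0+1_{t>0}\dv\sigma_0$. For $y_k=1_{t>0}e^{t\Delta}\dot\Delta_km_0^h$ and $q\in\{2,p\}$, the heat estimates give
\[
\|y_k\|_{L^1(L^q)}\lesssim2^{-2k}\|\dot\Delta_km_0^h\|_q,\qquad
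\|y_k(\cdot+\eta)-y_k\|_{L^1(L^q)}\lesssim\min(\eta,2^{-2k})\|\dot\Delta_km_0^h\|_q .
\]
Therefore
\[
|y_k|_{\theta+\frac12,Y}+|\nabla y_k|_{\theta,Y}+\|\nabla y_k\|_{L^1(X)}\lesssim2^{k(s-1)}\|\dot\Delta_km_0^h\|_{L^2\cap L^p},
\]
and $\cN(w_0,G_0,H_0)\lesssim\cE_0$.

\emph{The fixed point.} Let $R$ be small, $c_0\le R$ and $\|U\|_{\UU}\le R$. Put $W=\nabla U$ and $F=\Id+\cI W$. The second equation of \eqref{lag} reads
\[
S=\sigma_0+\sC(F-\Id)+\cI H,\qquad H=\big(\sA(\rho_0,F,S)-\sA(\bar\rho,\Id,0)\big)W .
\]
By Lemma \ref{prod}, $\sA$ is Lipschitz for the $X$ norm near $(\bar\rho,\Id,0)$. So this equation has a unique solution $S$ in a ball of radius $CR$ of $L^\infty(\R_+;X)$, by contraction. It satisfies
\[
\|S\|_{L^\infty(X)}\lesssim\|\sigma_0\|_X+\|U\|_{\UU},\qquad\|H\|_{L^1(X)}\lesssim R\|U\|_{\UU}.
\]
For two such functions $U_1,U_2$, we get in the same way
\[
\|S_1-S_2\|_{L^\infty(X)}\lesssim\|U_1-U_2\|_{\UU},\qquad\|H_1-H_2\|_{L^1(X)}\lesssim R\|U_1-U_2\|_{\UU}.
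\]

To treat the viscous term, introduce
\[
\|A\|_*=\|A\|_{L^\infty(X)}+\int_0^1\|A(\cdot+\eta)-A\|_{L^\infty(Y)}\frac{d\eta}{\eta^{1+\theta}} .
\]
By \eqref{hardy}, $\|\cI W\|_*\lesssim\|U\|_{\UU}$. By Lemma \ref{prod}, the functions with $\|A\|_*<\infty$ form an algebra which is stable under smooth maps vanishing at $0$. The same lemma gives
\[
\|AW\|_{L^1(X)}+|AW|_{\theta,Y}\lesssim\|A\|_*\big(\|W\|_{L^1(X_+)}+|W|_{\theta,Y}\big).
\]
Hence $U\mapsto(\sV_F-\sV)W$ is Lipschitz with constant $CR$ for the norm in $\cN$. Finally, $|(\bar\rho-\rho_0)U|_{\theta+\frac12,Y}\lesssim R\|U\|_{\UU}$. Consequently the map
\[
U\mapsto\mathcal S\big(w_0+(\bar\rho-\rho_0)U,\ G_0+(\sV_F-\sV)W,\ H_0+H\big)
\]
has Lipschitz constant $CR$, and its value at $0$ has norm at most $C\cE_0$. For $R$ small and $c_0\ll R$, it has a fixed point with $\|U\|_{\UU}\le C\cE_0$. This fixed point solves \eqref{lag}.

By the Gagliardo--Nirenberg inequality, $\|f\|_\infty\lesssim\|f\|_{Y_+}+\|f\|_{Y_+}^{1-s}\|\nabla f\|_Y^s$. With Bernstein's inequality in time and $\theta=s/2$, this gives
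\[
\sum_{j\ge0}\|\Pi_jU\|_{L^2(L^\infty)}+\|\Pi_{<0}U\|_{L^\infty(L^\infty)}\lesssim\|U\|_{\UU}.
\]
We have thus constructed a global Lipschitz solution, and \eqref{est1} holds. Estimate \eqref{est2} follows from the bounds on $F$ and $S$ and from Lemma \ref{prod}.

\emph{Large time.} Since $W\in L^1(L^\infty)$, the functions $F$ and $S$ converge in $L^\infty$ to limits $F_\infty$ and $S_\infty$. Divide the first equation of \eqref{lag} by $t$, and let $t\to\infty$ along a sequence on which $\|U(t)\|_\infty$ is bounded. We get $\dv S_\infty=0$. The maps $\Phi(t,\cdot)-\Phi(t,0)$ converge locally uniformly to a bi-Lipschitz map $\Phi_\infty$ with gradient $F_\infty$. Define $\rho_\infty\circ\Phi_\infty$ and $\tau_\infty\circ\Phi_\infty$ as the limits of $\rho\circ\Phi$ and $\tau\circ\Phi$. By the Piola identity, $\dv S_\infty=0$ means $\nabla P(\rho_\infty)=\dv\tau_\infty$.

\emph{Uniqueness.} Consider two Lipschitz solutions with the same data on a compact time interval. Write $\wt U=U_1-U_2$, and similarly for the other unknowns. Put $\sA_i=\sA(\rho_0,F_i,S_i)$ and $l=1+\|W_1\|_\infty+\|W_2\|_\infty\in L^1_t$. Set
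\[
Q=\wt S-\sA_1\wt F,\qquad Q'=\cI\big(\sV_{F_1}W_1-\sV_{F_2}W_2+\wt S\big)-\sV_{F_1}\wt F .
\]
The terms containing $\wt W$ cancel in the time derivatives:
\[
Q_t=(\sA_1-\sA_2)W_2-(\partial_t\sA_1)\wt F,\qquad
Q'_t=(\sV_{F_1}-\sV_{F_2})W_2+\wt S-(\partial_t\sV_{F_1})\wt F .
\]
Hence $|Q_t|+|Q'_t|\le Cl(|\wt F|+|Q|)$ pointwise. By \eqref{lag}, $\rho_0\wt U=\dv(\sV_{F_1}\wt F+Q')$. We test this with $e^{-|y|}\wt U$ and use $\nabla\wt U=\wt F_t$. The term containing the gradient of the weight is absorbed by $\int e^{-|y|}\rho_0|\wt U|^2$. For $K$ large, the quantity
\[
e(t)=\int e^{-|y|}\Big(\tfrac12\sV_{F_1}\wt F:\wt F+Q':\wt F+K|Q'|^2+|Q|^2\Big)dy
\]
is equivalent to $\int e^{-|y|}|(\wt F,Q,Q')|^2dy$, and we find $e'\le Cl\,e$. Since $e(0)=0$, we get $\wt F=Q=Q'=0$. Then $\wt S=0$ and $\wt U=0$. Theorem \ref{main} is proved.\qed

\section{The proof of Theorem \ref{sharp}}\label{s5}

\subsection{Necessity of the positive shear modulus}
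Fix a nonzero divergence-free $\psi\in C_c^\infty$ and a Lebesgue point $x_0$ of $\mu(\bar\rho)$. For $0<r\le1$, put $\psi_r=r\psi((x-x_0)/r)$ and $\sigma_0=\eps D(\psi_r)$. By \eqref{tang} and the scale invariance of $\dot B^{n/p}_{p,1}$, we have $\|\sigma_0\|_X\le C\eps$ uniformly in $r$ and $x_0$.

For small $\eps$, consider the solution given by the hypothesis. By \eqref{est1} and Gronwall's lemma, $\|W\|_{L^1(L^\infty)}+\|(F-\Id,S)\|_{L^\infty(L^\infty)}\le C\eps$. For $z>0$, put $\widehat U=\int_0^\infty e^{-zt}U\,dt$ and $\widehat W=\nabla\widehat U$. Then $\|\widehat U\|_\infty\le C_z\eps$, and $\|\widehat W\|_\infty\le C\eps$ with $C$ independent of $z$. The Laplace transform of \eqref{lag} is
\[
z^2\bar\rho\,\widehat U=\dv\Big(\sigma_0+(z\sV+\sE(\bar\rho))\widehat W+O_z(\eps^2)\Big),
\]
with the error measured in $L^\infty$. We test it with $\psi_r$. As $\dv\psi_r=0$, we have $\int\sV\widehat W:\nabla\psi_r=2\int\widehat W:D(\psi_r)$. Hence
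\[
\eps r^n\int|D(\psi)|^2\le C\eps\int|\mu(\bar\rho)+2z|\,|D(\psi_r)|+C_z(\eps^2r^n+\eps r^{n+1}).
\]
Divide by $\eps r^n$, and let $r\to0$ and then $\eps\to0$. We obtain $|\mu(\bar\rho(x_0))+2z|\ge c$ for all $z>0$, with $c>0$ independent of $x_0$ and $z$. This forces $\mu(\bar\rho(x_0))\ge c$, which proves (i).

\subsection{Nonexistence for two rough directions}
Suppose that a Lipschitz solution exists. Put $x(t)=\Phi(t,0)$ and $\omega(t)=\int_0^t\|\nabla u\|_\infty\,dt'$, so that $\omega(t)\to0$ as $t\to0$. By \eqref{sig} and the equation for the flow, for small $t$,
\[
\sigma\circ\Phi=\sigma_0+O(\omega(t)),\qquad\Phi^{-1}(t,x(t)+x)=x+O(\omega(t)|x|).
\]
Thus, on a fixed small ball $|x|\le2r_0$,
\begin{equation}\label{cone}
\sigma(t,x(t)+x)=\sigma_0(x)+O(\omega(t))\qquad\text{unless }\min(|x_1|,|x_2|)\le C\omega(t)|x| .
\end{equation}
The exceptional set is a cone of solid angle $O(\omega(t))$, on which $\sigma$ is bounded.

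Let $\mathcal K$ be the fundamental matrix of $\Delta+\nabla\dv$, and let $\psi=\partial_2\mathcal Ke_1$. Away from the origin, $\psi$ is smooth and homogeneous of degree $1-n$, and
\[
\Delta\psi+\nabla\dv\psi=0,\qquad\dv\psi=c_nx_1x_2|x|^{-n-2},\qquad c_n\ne0 .
\]
For $r\ll r_0$, put $\psi_r=\chi(x/r_0)(1-\chi(x/r))\psi$. Let $\vartheta\ge0$ be a nonzero smooth function with compact support in a short interval $(0,t_0)$. Test the momentum equation with $\vartheta(t)\psi_r(x-x(t))$. With $\rho,u,\sigma$ evaluated at $(t,x(t)+x)$, we get
\begin{equation}\label{test}
\iint\vartheta\,\sigma:\nabla\psi_r=-\iint\vartheta\,\sV\nabla u:\nabla\psi_r+\iint\rho u\cdot\big(\vartheta'\psi_r+\vartheta\,(u-\dot x)\cdot\nabla\psi_r\big).
\end{equation}

By \eqref{cone}, there is $c'\ne0$ such that the left side equals
\[
\log(1/r)\int\vartheta(t)\big(c'+O(\omega(t))\big)dt+O(1).
\]
The first term on the right equals $\iint\vartheta(u-\dot x)\cdot(\Delta+\nabla\dv)\psi_r$. The last factor is $O(|x|^{-n-1})$ and is supported where $|x|\approx r$ or $|x|\approx r_0$. Since $|u-\dot x|\le\|\nabla u\|_\infty|x|$, this term is $O(1)$. The term with $\vartheta'$ is $O(1)$, because $\psi$ is locally integrable. The remaining term is bounded by
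\[
C\int_{r/2}^{2r_0}\Big(\int_0^{t_0}\|u\|_\infty\min\big(\|u\|_\infty,\,r'\|\nabla u\|_\infty\big)dt\Big)\frac{dr'}{r'} .
\]
The inner integral tends to $0$ as $r'\to0$ by dominated convergence, so this term is $o(\log(1/r))$.

Dividing \eqref{test} by $\log(1/r)$ and letting $r\to0$ gives $|c'|\le C\omega(t_0)$. This is false for small $t_0$. Theorem \ref{sharp} is proved.\qed

\end{document}
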